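\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.15in]{geometry}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Isom}{\underline{\mathrm{Isom}}}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\vep}{\varepsilon}
\newcommand{\sour}{\mathsf{s}}
\newcommand{\tar}{\mathsf{t}}
\newcommand{\ma}{\mathsf{a}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

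\title{\bf A short proof of the criterion for principal actions\\ of stacky Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bursztyn, Noseda and Zhu proved that an action of a stacky Lie groupoid on a differentiable stack is principal exactly when its action-projection map is weakly representable. We give a short, self-contained proof of this theorem in full generality. We first identify the action-projection map with a base change of the diagonal of the prequotient. The descent property of the prequotient and an atlas for the quotient are then both read off from this one cartesian square. The proof uses no Hilsum--Skandalis bibundles, cocycle computations or higher stacks.
\end{abstract}

\section{Introduction}

Natural constructions with Lie groupoids often produce groupoids whose arrows form a differentiable stack rather than a manifold. These are the \emph{stacky Lie groupoids} of Tseng and Zhu \cite{tz}, which provide a model for Lie 2-groupoids \cite{zhu}. The motivating example comes from Lie theory: a Lie algebroid need not be integrated by a Lie groupoid \cite{cf}, but it is always integrated by a stacky one \cite{tz}.

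To do geometry with these objects one has to take quotients by their actions. For a Lie group acting on a Hausdorff manifold, the projection to the orbit space is a principal bundle over a Hausdorff manifold precisely when the action is free and proper. Both conditions concern only the map $(x,g)\mapsto(x,xg)$. Bursztyn, Noseda and Zhu \cite{bnz} found the stacky counterpart of this fact. Following Breen \cite{breen}, they attach to an action of $\G\rra M$ on $\X$ a \emph{prequotient} $\cP$, whose stackification is the quotient $\X/\G$. They call the action \emph{principal} if $\X/\G$ is differentiable and $\X\to\X/\G$ is a principal $\G$-bundle. Their main result \cite[Thm.~5.2]{bnz} is the following.

\begin{theorem*}
Let a stacky Lie groupoid $\G\rra M$ act on a differentiable stack $\X$. The action is principal exactly when the map
$$
\Delta:\X\times_M\G\to\X\times\X,\qquad (x,g)\mapsto(x,xg),
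$$
is weakly representable, i.e., when its base change to some atlas of $\X\times\X$ is a manifold. Moreover, the base of any principal $\G$-bundle with total space $\X$ is canonically isomorphic to $\X/\G$.
\end{theorem*}

The original proof has three main stages. First, descent for the arrows of $\cP$ is checked by gluing cocycles \cite[Prop.~4.8]{bnz}. Second, for an atlas $X\to\X$, the fibred product $X\times_{\X/\G}X$ is identified with a quotient of the Hilsum--Skandalis bibundle presenting the action, by way of two auxiliary fibred categories \cite[Prop.~5.5, Sec.~5.3]{bnz}. Third, that quotient is compared with a base change of $\Delta$, using further bibundles and weak equivalences of Lie groupoids \cite[Prop.~3.35, Lemmas~5.6--5.8]{bnz}.

The purpose of this paper is to show that all three stages can be dropped. We start from the square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
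\X\times_M\G\ar[r]\ar[d]_-{\Delta}&\cP\ar[d]^-{\mathrm{diag}}\\
\X\times\X\ar[r]&\cP\times\cP ,}}
\end{equation}
which is cartesian as soon as $\Delta$ is faithful. Checking this takes a few lines and involves no open covers. We then pull the square back twice.
\begin{itemize}
\item Pulling back along a pair of objects of $\X$ shows that the presheaves of arrows of $\cP$ are fibres of $\Delta$, so they are sheaves. This replaces the first stage, and it lets us substitute $\X/\G$ for $\cP$ in \eqref{eq:square}.
\item Pulling back along $X\times X$ then shows that $X\times_{\X/\G}X$ is a base change of $\Delta$, so it is a manifold. This replaces the other two stages.
\end{itemize}
It only remains to see that one map between manifolds is a submersion.

The ingredients have precedents. The fact that \eqref{eq:square} is cartesian is \cite[Prop.~4.17]{bnz}, where it has a longer proof. The pullback along $X\times X$ also appears in \cite{bnz}, in the proof that principality implies weak representability. Our contribution is to show that these two steps carry the whole theorem. The idea of computing the diagonal of a quotient from the source--target map is borrowed from the theory of algebraic stacks \cite[Ch.~4]{lmb} and higher geometric stacks \cite{simpson}, \cite[Sec.~1.3.4]{tv}. To apply the results of \cite{tv} themselves, one would have to turn the action into a groupoid object in higher stacks, invoke the effectivity of such groupoids, and compare the resulting quotient with $\X/\G$. None of this is needed here.

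Quotients of stacks by ordinary groups are treated in \cite{romagny,gn}. A simplicial approach to actions and principal bundles of 2-groupoids is developed in \cite{li}, and simplicial methods are used in \cite{cdj} to obtain Lie groupoid quotients under a properness assumption. We know of no proof of the theorem in full generality other than the original one.

We take only definitions from \cite{bnz}, and we prove every lemma that we share with that paper. Apart from the formal calculus of fibred products, the outside results we use are the basic properties of stackification and the gluing of manifolds along open subsets. The paper is organized as follows.

\begin{itemize}
\item Section~\ref{sec:prelim} fixes the conventions on stacks and proves one lemma on base change.
\item Section~\ref{sec:actions} recalls stacky Lie groupoids, their actions and their principal bundles.
\item Section~\ref{sec:quot} defines the quotient and shows that \eqref{eq:square} is cartesian.
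\item Section~\ref{sec:principal} proves the theorem.
\item The Appendix checks that the prequotient is well defined.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Categories fibred in groupoids and stacks}

We work over the site of smooth manifolds, not necessarily Hausdorff, with the topology of open covers; see \cite{bx,metzler} for background. We write \emph{cfg} for ``category fibred in groupoids'', and $\X(U)$ for the fibre of a cfg $\X$ over a manifold $U$. Objects of $\X(U)$ are identified with morphisms $U\to\X$. An arrow is \emph{vertical} if it lies over an identity map. A cfg isomorphic to a manifold is simply called a manifold.

A morphism of cfg's is an \emph{isomorphism}, a \emph{monomorphism} or \emph{faithful} if on every fibre it is, respectively, an equivalence, fully faithful or faithful. It is an \emph{epimorphism} if every object of the target lies locally in its essential image.

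All fibred products are 2-fibred products. Thus an object of $\X\times_\cS\cl{Y}$ is a triple $(x,u,y)$, where $u$ is a vertical arrow from the image of $x$ to the image of $y$. An arrow is a pair of arrows, of $\X$ and of $\cl Y$, whose images commute with the $u$'s. Fibred products of stacks are stacks. Given $F:\cl A\to\cl B$ and $W\to\cl B$, we write
$$
F^{-1}W:=\cl A\times_{\cl B}W .
$$

For $z,z'\in\cS(U)$, let $\Isom_\cS(z,z')$ be the presheaf sending $f:V\to U$ to $\Hom_{\cS(V)}(f^*z,f^*z')$. The cfg $\cS$ is a \emph{prestack} if all these presheaves are sheaves. For a morphism $r:\X\to\cS$, the projection
$$
\delta_r:\X\times_\cS\X\to\X\times\X
$$
is the base change of the diagonal of $\cS$ by $r\times r$. Pasting cartesian squares therefore gives
\begin{align}
\delta_r^{-1}U&\cong\Isom_\cS(r(x),r(y)) &&\text{for any }(x,y):U\to\X\times\X,\label{eq:isom}\\
\delta_r^{-1}(X\times X)&\cong X\times_\cS X &&\text{for any }X\to\X.\label{eq:atlas}
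\end{align}

We use two standard facts. For the first, see \cite[Prop.~52, Lem.~53]{metzler}. The second is \cite[Lem.~2.8]{bx}, and is proved by gluing the given manifolds along open subsets.

\begin{proposition}\label{prop:standard}
\begin{itemize}
\item[(a)] Every cfg $\cP$ has a stackification $\cP\to\cP^\sharp$. Each morphism $\Phi$ from $\cP$ to a stack extends to a morphism $\Phi^\sharp$ on $\cP^\sharp$, uniquely up to a unique compatible 2-isomorphism. If $\cP$ is a prestack, then $\cP\to\cP^\sharp$ is a monomorphism and an epimorphism, and $\Phi^\sharp$ is an isomorphism whenever $\Phi$ is a monomorphism and an epimorphism.
\item[(b)] Let a sheaf be given with a morphism to a manifold $W$. If its restrictions to the members of an open cover of $W$ are manifolds, then the sheaf is a manifold.
\end{itemize}
\end{proposition}

\subsection{Differentiable stacks and their morphisms}

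A morphism $F:\cl A\to\cl B$ is a \emph{representable submersion}\footnote{This is the terminology of \cite{bx}. In \cite{bnz} the same morphisms are called representable.} if, for each manifold $W\to\cl B$, the base change $F^{-1}W\to W$ is a submersion of manifolds. An \emph{atlas} of a stack $\X$ is a representable submersion $X\to\X$ from a manifold which is also an epimorphism. Its base changes to manifolds are then surjective submersions. A stack is \emph{differentiable} if it has an atlas. If $X\to\X$ is an atlas, then so is $X\times X\to\X\times\X$.

\begin{definition}\label{def:morphisms}
Let $F:\cl A\to\cl B$ be a morphism of differentiable stacks.
\begin{itemize}
\item[(i)] $F$ is {\bf weakly representable} if $F^{-1}Y$ is a manifold for some atlas $Y\to\cl B$.
\item[(ii)] $F$ is a {\bf submersion} if $A\times_{\cl B}Y\to Y$ is a submersion for some atlases $A\to\cl A$ and $Y\to\cl B$.
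\end{itemize}
\end{definition}

The next lemma is not new: part (b) is \cite[Lem.~2.11]{bx}, and parts (a) and (c) correspond to \cite[Props.~2.8, 2.7]{bnz}. We prove the three parts together.

\begin{lemma}\label{lem:base}
Let $F:\cl A\to\cl B$ be a morphism of stacks, and let $Y\to\cl B$ be an epimorphism from a manifold such that $Z:=F^{-1}Y$ is a manifold. Then:
\begin{itemize}
\item[(a)] $F$ is faithful.
\item[(b)] If $Z\to Y$ is a submersion, then $F$ is a representable submersion.
\item[(c)] If $Y\to\cl B$ and $W\to\cl B$ are atlases, then $F^{-1}W$ is a manifold.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W\to\cl B$ be any morphism from a manifold. It lifts to $Y$ over the members $W_i$ of an open cover, and then
$$
F^{-1}W_i\cong Z\times_YW_i .
$$
The right-hand side is a sheaf. Hence the vertical automorphisms in the stack $F^{-1}W$ are locally trivial, and so trivial. In other words, $F^{-1}W$ is isomorphic to a sheaf. By Prop.~\ref{prop:standard}(b), the property that $F^{-1}W$ be a manifold is thus local on $W$.

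(a) Let $\phi$ be a vertical automorphism of $a\in\cl A(W)$ with $F(\phi)=\id$. Form $F^{-1}W$ using $F(a):W\to\cl B$. Then $\phi$ defines a vertical automorphism in $F^{-1}W$, so $\phi=\id$.

(b) Each $Z\times_YW_i\to W_i$ is a submersion of manifolds, hence so is $F^{-1}W\to W$.

(c) Both projections of the manifold $Y\times_{\cl B}W$ are surjective submersions. So each point of $W$ has a neighbourhood $W'$ such that, for some $n$, the product $W'\times\R^n$ embeds over $W'$ as an open subset of $Y\times_{\cl B}W$. Since $W'\times\R^n\to Y$ is a submersion,
$$
(F^{-1}W')\times\R^n\cong Z\times_Y(W'\times\R^n)
$$
is a manifold. Its projection to $\R^n$ has a smooth section $v\mapsto(a,v)$ through every point, so it is a submersion. The fibre over $0$, which is $F^{-1}W'$, is therefore a manifold.
\end{proof}

By part (b), if $F:\cl A\to\cl B$ is a submersion and $A\to\cl A$ is an atlas as in Def.~\ref{def:morphisms}(ii), then the composite $A\to\cl B$ is a representable submersion.

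\section{Stacky Lie groupoids and actions}\label{sec:actions}

The definitions in this section are those of \cite[Sec.~3]{bnz}.

\subsection{Stacky Lie groupoids}

A \textbf{stacky Lie groupoid} $\G\rra M$ consists of a manifold $M$, a differentiable stack $\G$, submersions $\sour,\tar:\G\to M$, and morphisms
$$
1:M\to\G,\qquad \G\to\G,\ \ g\mapsto g^{-1},\qquad \G\times_{\sour,M,\tar}\G\to\G,\ \ (g,h)\mapsto gh .
$$
The usual formulas for the source and target of units, inverses and products hold strictly. The other groupoid axioms hold up to given natural vertical isomorphisms
$$
\alpha:g(hl)\to(gh)l,\qquad \lambda:1g\to g,\qquad \rho:g1\to g,\qquad gg^{-1}\to1,\qquad g^{-1}g\to1 .
$$
These are subject to coherence conditions \cite[Sec.~3.1, (g4)]{bnz}, which we shall not use.

\subsection{Actions}

A (right) \textbf{action} of $\G$ on a differentiable stack $\X$ consists of morphisms $\ma:\X\to M$ and
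$$
\X\times_M\G:=\X\times_{\ma,M,\tar}\G\to\X,\qquad(x,g)\mapsto xg,
$$
with $\ma(xg)=\sour(g)$, and of natural vertical isomorphisms $\beta_{x,g,h}:x(gh)\to(xg)h$ and $\vep_x:x1\to x$ such that
\begin{gather}
\beta_{xg,h,l}\circ\beta_{x,g,hl}=(\beta_{x,g,h}\cdot\id)\circ\beta_{x,gh,l}\circ(\id\cdot\alpha),\label{eq:pent}\\
\vep_{xg}\circ\beta_{x,g,1}=\id\cdot\rho,\qquad(\vep_x\cdot\id)\circ\beta_{x,1,g}=\id\cdot\lambda.\label{eq:unit}
\end{gather}
Here a dot denotes the effect of the action (or of the multiplication) on a pair of arrows lying over the same smooth map. By functoriality, $(b'\circ b)\cdot(j'\circ j)=(b'\cdot j')\circ(b\cdot j)$. The \textbf{action-projection map} is
$$
\Delta:\X\times_M\G\to\X\times\X,\qquad(x,g)\mapsto(x,xg).
$$

Since $\tar$ is a submersion, the observation after Lemma~\ref{lem:base} provides an atlas
\begin{equation}\label{eq:G}
G\to\G\quad\text{such that the composite }G\to\G\xrightarrow{\ \tar\ }M\text{ is a submersion.}
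\end{equation}
In particular, $\X\times_M\G$ is differentiable: it has the atlas $X\times_MG$, for any atlas $X\to\X$.

\subsection{Stacky principal bundles}

We call a morphism of cfg's $r:\X\to\cS$ \textbf{invariant} (in \cite{bnz}, $\G$ is said to act on the fibres of $r$) if it comes with a natural vertical isomorphism $\gamma_{x,g}:r(x)\to r(xg)$ such that
\begin{equation}\label{eq:inv}
\gamma_{xg,h}\circ\gamma_{x,g}=r(\beta_{x,g,h})\circ\gamma_{x,gh},\qquad r(\vep_x)\circ\gamma_{x,1}=\id .
\end{equation}
The composite of an invariant morphism with a morphism $\cS\to\cS'$ is again invariant. An invariant morphism gives a factorization $\Delta=\delta_r\Delta_r$, where
$$
\Delta_r:\X\times_M\G\to\X\times_\cS\X,\qquad(x,g)\mapsto(x,\gamma_{x,g},xg),\quad(b,j)\mapsto(b,b\cdot j).
$$

\begin{definition}
An invariant morphism $r:\X\to\cS$ to a differentiable stack is a {\bf principal $\G$-bundle} if $r$ is an epimorphism and a submersion, and $\Delta_r$ is an isomorphism.
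\end{definition}

\section{Quotients}\label{sec:quot}

From now on we fix an action of a stacky Lie groupoid $\G\rra M$ on a differentiable stack $\X$.

\subsection{The prequotient and the quotient}

The \textbf{prequotient} $\cP$ of \cite[Sec.~4.1]{bnz} has the same objects as $\X$. An arrow $x\to y$ of $\cP$ is a class $[g,b]$, where $(x,g)\in\X\times_M\G$ and $b:xg\to y$ is an arrow of $\X$. The identifications are
\begin{equation}\label{eq:rel}
[g_1,\,b\circ(\id\cdot i)]=[g,b]\qquad\text{for vertical arrows }i:g_1\to g .
\end{equation}
The arrow $[g,b]$ lies over the same smooth map as $b$. Its composite with $[h,c]:y\to z$ is
\begin{equation}\label{eq:comp}
[h,c]\circ[g,b]=[gh',\;c\circ(b\cdot j)\circ\beta_{x,g,h'}],
\end{equation}
where $j:h'\to h$ is any arrow of $\G$ over the same smooth map as $b$. Define $p:\X\to\cP$ to be the identity on objects, and set $p(b)=[1,b\circ\vep_x]$ for $b:x\to y$. The identity arrows of $\cP$ are the $p(\id_x)$.

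\begin{proposition}\label{prop:preq}
\begin{itemize}
\item[(i)] $\cP$ is a cfg, $p$ is a morphism, and
\begin{equation}\label{eq:rules}
p(c)\circ[g,b]=[g,\,c\circ b],\qquad[h,c]\circ p(b)=[h',\,c\circ(b\cdot j)],
\end{equation}
where $j:h'\to h$ is any arrow over the same smooth map as $b$.
\item[(ii)] $p$ is invariant by means of $\eta_{x,g}:=[g,\id_{xg}]$.
\item[(iii)] If $r:\X\to\cS$ is invariant by means of $\gamma$, there is a unique morphism $\Phi:\cP\to\cS$ with $\Phi p=r$ and $\Phi(\eta_{x,g})=\gamma_{x,g}$ for all $(x,g)$.
\end{itemize}
\end{proposition}

This is a direct check from the definitions, carried out in full in Appendix~\ref{app}.

\begin{definition}
The {\bf quotient} is the stack $\X/\G:=\cP^\sharp$. We denote by $q$ the invariant morphism $\X\to\cP\to\X/\G$.
\end{definition}

\subsection{Quotients and the action-projection map}

Part (a) of the next result says that the square \eqref{eq:square} is cartesian. The rest is a formal consequence.

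\begin{proposition}\label{prop:key}
Suppose that $\Delta$ is faithful. Then:
\begin{itemize}
\item[(a)] $\Delta_p:\X\times_M\G\to\X\times_\cP\X$ is an isomorphism.
\item[(b)] $\cP$ is a prestack.
\item[(c)] $q$ is an epimorphism, and $\Delta_q:\X\times_M\G\to\X\times_{\X/\G}\X$ is an isomorphism.
\end{itemize}
\end{proposition}

\begin{proof}
(a) We work in the fibre over a fixed manifold. The functor $\Delta_p$ is faithful because $\Delta=\delta_p\Delta_p$ is. It is essentially surjective because, by \eqref{eq:rules}, the pair $(\id_x,b)$ is an isomorphism from $\Delta_p(x,g)$ to $(x,[g,b],y)$.

To see that it is full, take an arrow $\Delta_p(x,g)\to\Delta_p(x',g')$. This is a pair of arrows $b:x\to x'$ and $c:xg\to x'g'$ with $p(c)\circ\eta_{x,g}=\eta_{x',g'}\circ p(b)$. By \eqref{eq:rules} this equation reads
$$
[g,c]=[g',\,b\cdot\id].
$$
By \eqref{eq:rel}, there is an arrow $i:g\to g'$ with $c=(b\cdot\id)\circ(\id\cdot i)=b\cdot i$. Thus $(b,c)=\Delta_p(b,i)$.

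(b) Two objects $x,y\in\cP(U)$ are objects of $\X(U)$, so they define a morphism $U\to\X\times\X$. By \eqref{eq:isom} and (a),
$$
\Isom_\cP(x,y)\cong\delta_p^{-1}U\cong\Delta^{-1}U .
$$
The right-hand side is a fibred product of stacks, hence a stack. So $\Isom_\cP(x,y)$ is a sheaf.

(c) By (b) and Prop.~\ref{prop:standard}(a), the morphism $\cP\to\X/\G$ is an epimorphism and a monomorphism. Since $p$ is the identity on objects, the first property makes $q$ an epimorphism. The second gives $\X\times_\cP\X\cong\X\times_{\X/\G}\X$, and this isomorphism carries $\Delta_p$ to $\Delta_q$.
\end{proof}

\section{Principal actions of stacky Lie groupoids}\label{sec:principal}

\begin{definition}
The action is {\bf principal} if $\X/\G$ is differentiable and $q:\X\to\X/\G$ is a principal $\G$-bundle.
\end{definition}

\begin{theorem}[Bursztyn--Noseda--Zhu]\label{thm:main}
Consider an action of a stacky Lie groupoid $\G\rra M$ on a differentiable stack $\X$, with action-projection map $\Delta$.
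\begin{itemize}
\item[(a)] If $\Delta$ is weakly representable, then the action is principal.
\item[(b)] If $r:\X\to\cS$ is a principal $\G$-bundle, then $\Delta$ is weakly representable, and the canonical morphism $\Phi^\sharp:\X/\G\to\cS$ induced by $r$ is an isomorphism.
\end{itemize}
\end{theorem}

\begin{proof}
\noindent{\bf Part (a).}
By Lemma~\ref{lem:base}(a), $\Delta$ is faithful. So $q$ is an epimorphism and $\Delta_q$ is an isomorphism, by Prop.~\ref{prop:key}(c). We must show that $\X/\G$ is differentiable and that $q$ is a submersion.

Choose an atlas $X\to\X$ and put $R:=X\times_{\X/\G}X$. Since $\Delta_q$ is an isomorphism, \eqref{eq:atlas} gives the first of the isomorphisms
\begin{equation}\label{eq:R}
R\;\cong\;\Delta^{-1}(X\times X)\;\cong\;(X\times_M\G)\times_\X X .
\end{equation}
The second comes from taking the base change one factor at a time; the morphism $X\times_M\G\to\X$ is given by the action. By Lemma~\ref{lem:base}(c), $R$ is a manifold.

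We claim that the first projection $R\to X$ is a submersion. In the last term of \eqref{eq:R}, replace $\G$ by the atlas $G$ of \eqref{eq:G}. This yields a commutative square
$$
\xymatrix{
(X\times_MG)\times_\X X\ar[r]\ar[d]&R\ar[d]\\
X\times_MG\ar[r]&X .}
$$
The bottom map is a base change of $G\to M$, and the left map is a base change of $X\to\X$, so both are submersions of manifolds. The top map is a base change of $G\to\G$, so it is surjective. The claim now follows from the chain rule. By symmetry, the second projection $R\to X$ is a submersion too.

The composite $X\to\X\to\X/\G$ is an epimorphism, and its base change along itself is the submersion of manifolds $R\to X$. By Lemma~\ref{lem:base}(b) it is an atlas, so $\X/\G$ is differentiable. Finally, the atlases $X\to\X$ and $X\to\X/\G$ exhibit $q$ as a submersion in the sense of Def.~\ref{def:morphisms}(ii).

\smallskip
\noindent{\bf Part (b).}
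Since $r$ is a submersion, there is an atlas $X\to\X$ such that $X\to\cS$ is a representable submersion. Since $\Delta_r$ is an isomorphism, \eqref{eq:atlas} gives
$$
\Delta^{-1}(X\times X)\cong X\times_\cS X,
$$
which is a manifold. Hence $\Delta$ is weakly representable. It is then faithful by Lemma~\ref{lem:base}(a), so Prop.~\ref{prop:key} applies.

Let $\Phi:\cP\to\cS$ be as in Prop.~\ref{prop:preq}(iii). Then $\Delta_r$ is the composite of $\Delta_p$ with the morphism
$$
\X\times_\cP\X\to\X\times_\cS\X,\qquad(x,u,y)\mapsto(x,\Phi(u),y).
$$
As $\Delta_r$ and $\Delta_p$ are isomorphisms, this morphism is an isomorphism over $\X\times\X$. By \eqref{eq:isom}, $\Phi$ induces isomorphisms $\Isom_\cP(x,y)\cong\Isom_\cS(r(x),r(y))$, so it is a monomorphism. It is an epimorphism because $r=\Phi p$ is one. Since $\cP$ is a prestack, $\Phi^\sharp$ is an isomorphism by Prop.~\ref{prop:standard}(a).
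\end{proof}

The case of ordinary Lie groupoids \cite[Cor.~5.3]{bnz}, which for Lie groups is due to Ginot and Noohi \cite{gn}, can be read off from \eqref{eq:R}.

\begin{corollary}
Every action of a Lie groupoid $G\rra M$ on a differentiable stack $\X$ is principal.
\end{corollary}

\begin{proof}
For an atlas $X\to\X$, the stack $\Delta^{-1}(X\times X)\cong(X\times_MG)\times_\X X$ is the base change of this atlas to the manifold $X\times_MG$. It is therefore a manifold, and Theorem~\ref{thm:main}(a) applies.
\end{proof}

\begin{remark}
The proof shows that, for a principal action, every atlas $X$ of $\X$ is an atlas of $\X/\G$, and that the quotient is presented by the Lie groupoid $\Delta^{-1}(X\times X)\rra X$. Neither the coherence conditions on $\G$ nor the assumption that $\sour$ is a submersion is used anywhere, including in the Appendix.
\end{remark}

\appendix
\section{Appendix: the prequotient construction}\label{app}

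We prove Prop.~\ref{prop:preq}. The verifications of associativity and of part (iii) follow the same lines as \cite[App.~A.3, Prop.~4.9]{bnz}. Subscripts on $\beta$ are omitted when they are clear.

\medskip
\noindent{\bf Composition is well defined.}
In \eqref{eq:comp}, let $f$ be the smooth map under $b$ and $j$. Then $\tar(h')=\tar(h)\circ f=\ma(y)\circ f=\sour(g)$, so the formula makes sense.

Take other representatives $b_1=b\circ(\id\cdot i)$ and $c_1=c\circ(\id\cdot k)$, where $i:g_1\to g$ and $k:h_1\to h$ are vertical, and take any $j_1:h_1'\to h_1$ over $f$. Since $j$ is cartesian, there is a vertical $k':h_1'\to h'$ with $j\circ k'=k\circ j_1$. By functoriality of the action and naturality of $\beta$,
$$
c_1\circ(b_1\cdot j_1)\circ\beta
=c\circ(b\cdot j)\circ\big((\id\cdot i)\cdot k'\big)\circ\beta
=c\circ(b\cdot j)\circ\beta\circ\big(\id\cdot(i\cdot k')\big).
$$
So the two composites are identified by $i\cdot k':g_1h_1'\to gh'$.

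\medskip
\noindent{\bf Associativity.}
Let $[l,d]:z\to w$ be a third arrow. Choose $m:l'\to l$ over the same map as $c$, and $m':l''\to l'$ over $f$. Put $e=d\circ(c\cdot m)\circ((b\cdot j)\cdot m')$. Then
\begin{align*}
[l,d]\circ\big([h,c]\circ[g,b]\big)&=\big[(gh')l'',\;e\circ(\beta_{x,g,h'}\cdot\id)\circ\beta_{x,gh',l''}\big],\\
\big([l,d]\circ[h,c]\big)\circ[g,b]&=\big[g(h'l''),\;e\circ\beta_{xg,h',l''}\circ\beta_{x,g,h'l''}\big].
\end{align*}
The first line uses the lift $m\circ m'$ in \eqref{eq:comp}. The second uses the lift $j\cdot m'$ and the naturality of $\beta$. By \eqref{eq:pent}, the two classes are identified by $\alpha$.

\medskip
\noindent{\bf The formulas \eqref{eq:rules}.}
To compute $p(c)\circ[g,b]$, take as lift the arrow $j:1\to1$ obtained by applying the unit morphism to $\ma(b)$. Naturality of $\vep$ gives $\vep_y\circ(b\cdot j)=b\circ\vep_{xg}$. Using \eqref{eq:unit} and \eqref{eq:rel}, we get
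$$
p(c)\circ[g,b]=[g1,\;c\circ b\circ\vep_{xg}\circ\beta]=[g1,\;c\circ b\circ(\id\cdot\rho)]=[g,\,c\circ b].
$$
Similarly, for $b:x\to y$ and $j:h'\to h$ over the same map,
\begin{align*}
[h,c]\circ p(b)&=[1h',\;c\circ(b\cdot j)\circ(\vep_x\cdot\id)\circ\beta]\\
&=[1h',\;c\circ(b\cdot j)\circ(\id\cdot\lambda)]=[h',\,c\circ(b\cdot j)].
\end{align*}
In particular, the arrows $p(\id)$ are identities and $p(c)\circ p(b)=p(c\circ b)$. Since $\beta$ and $\vep$ are vertical, $\cP$ is a category over the category of manifolds and $p$ is a functor over it.

\medskip
\noindent{\bf Invariance of $p$.}
By \eqref{eq:rules}, every arrow factors as $[g,b]=p(b)\circ\eta_{x,g}$. For an arrow $(b,j):(x,g)\to(x',g')$ of $\X\times_M\G$, the same formulas give
$$
\eta_{x',g'}\circ p(b)=[g,\,b\cdot j]=p(b\cdot j)\circ\eta_{x,g},
$$
so $\eta$ is natural. The conditions \eqref{eq:inv} hold because
\begin{equation}\label{eq:eta}
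\eta_{xg,h}\circ\eta_{x,g}=[gh,\beta]=p(\beta)\circ\eta_{x,gh},\qquad p(\vep_x)\circ\eta_{x,1}=[1,\vep_x]=\id .
\end{equation}

It remains to see that $\eta_{x,g}$ is invertible. Take $h=g^{-1}$ in \eqref{eq:eta}. As $gg^{-1}\cong1$, the class $[gg^{-1},\beta]$ has the form $[1,b]=p(b\circ\vep_x^{-1})$ with $b$ vertical, so it is invertible. Hence each $\eta_{x,g}$, and with it each vertical arrow of $\cP$, has a vertical left inverse. A category in which every arrow has a left inverse is a groupoid, so all vertical arrows of $\cP$ are invertible.

\medskip
\noindent{\bf $\cP$ is fibred in groupoids.}
Arrows with a prescribed target over a prescribed smooth map exist in $\X$, hence in $\cP$. Every arrow of $\cP$ is an isomorphism followed by some $p(c)$, so it suffices to show that $p(c)$ is cartesian.

Let $c:y\to z$ lie over $f'$, and let $[g,d]:x\to z$ lie over $f'\circ f$. Since $c$ is cartesian in $\X$, we have $d=c\circ b$ for a unique $b$ over $f$. Then $[g,d]=p(c)\circ[g,b]$. Suppose that also $[g,d]=p(c)\circ[g_1,b_1]$ with $b_1$ over $f$. Then $c\circ b_1=c\circ b\circ(\id\cdot i)$ for some vertical $i:g_1\to g$. Hence $b_1=b\circ(\id\cdot i)$, that is, $[g_1,b_1]=[g,b]$. This completes the proof of (i) and (ii).

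\medskip
\noindent{\bf The morphism $\Phi$.}
Since $[g,b]=p(b)\circ\eta_{x,g}$, the only possible definition is
$$
\Phi(x)=r(x),\qquad\Phi[g,b]=r(b)\circ\gamma_{x,g}.
$$
It respects \eqref{eq:rel} by naturality of $\gamma$, and it sends $\eta_{x,g}$ to $\gamma_{x,g}$. The second condition in \eqref{eq:inv} gives $\Phi(p(b))=r(b)$; in particular, identities are preserved. The first condition in \eqref{eq:inv} and the naturality of $\gamma$ give
\begin{align*}
\Phi\big([h,c]\circ[g,b]\big)&=r(c)\circ r(b\cdot j)\circ\gamma_{xg,h'}\circ\gamma_{x,g}\\
&=r(c)\circ\gamma_{y,h}\circ r(b)\circ\gamma_{x,g}=\Phi[h,c]\circ\Phi[g,b].
\end{align*}
This proves (iii).\hfill$\square$

\end{document}
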